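\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\FSp}{\mathcal{FS}p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
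\newcommand{\ot}{\otimes}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}

\title{Syzygies of webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis, Kamnitzer and Morrison presented the tensor products of fundamental representations of $U_q(\fsl_n)$ by webs and relations. For $n\ge3$ we extend their presentation to a finite free resolution by a monoidal dg category. Thus finitely many local syzygies generate all relations among relations, in every order, and the process stops at order $n^2-3$. This holds over every commutative ring and for every invertible $q$, and no shorter resolution exists. For generic $q$ we prove the same for every simple Lie algebra $\g$, with optimal length $\dim\g-2$. For upward $\GL_n$-webs at generic $q$ we also find the least possible number of generators of a resolution. It is read off from the resultant of two polynomials of degree $n$.
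\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A presentation of a tensor category is the beginning of a free resolution. The relations satisfy relations of their own, and these satisfy further relations. One would like to know whether finitely many are enough at each stage, and whether the process stops.

We consider this problem for the category $\Rep$ of tensor products of fundamental representations of $U_q(\g)$. To state it, allow webs to have vertices of any homological degree $k\ge0$. The usual vertices have degree $0$. Each relation gives a vertex of degree $1$, whose differential is that relation. A vertex of degree $2$ records a relation among relations, and so on. The webs with a given boundary then span a chain complex. A presentation identifies the zeroth homology of this complex with a space of intertwiners. We have a \emph{resolution} if, in addition, all the higher homology vanishes. The resolution is \emph{finite} if it uses finitely many kinds of vertex, and its \emph{length} is their largest degree.

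We prove that finite resolutions exist and determine their least length (Theorem \ref{thm:main}).

\subsection{Some history}
Kuperberg \cite{Kup} posed the problem of presenting $\Rep$ and solved it in rank $2$. For $\fsl_n$, relations were conjectured by Kim \cite{Kim} (for $n=4$) and by Morrison \cite{Mor}. Cautis, Kamnitzer and Morrison \cite[Theorem 3.3.1]{CKM} obtained a presentation over $\bC(q)$ using quantum skew Howe duality. Elias \cite{El} showed that it remains valid over $\bZ[q,q^{-1}]$, and Latifi and Tubbenhauer \cite{LT} shortened the lists of generators and relations for $\fgl_n$. Presentations in types $C$ and $B$ are given in \cite{BERT} and \cite{BER}, and the corresponding problem for crystals is treated in \cite{AHT}.

All of these results concern the zeroth homology. Finiteness in higher degrees is not a formal consequence: Guiraud and Malbos \cite{GM} give a monoidal category with a finite convergent presentation which is not of finite derivation type.

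The closest earlier work on higher syzygies is about Hopf algebras. Bichon \cite{B1} resolved the counit of $\cO_q(\SL_2)$ by free Yetter--Drinfeld modules, and there is a version for $\GL_2$ in \cite{YW}. Theorem \ref{thm:finite} below gives a finite resolution of this kind in every rank.

\subsection{Main result}
For $\g=\fsl_n$ we show that $\Rep$ has a finite resolution of length $n^2-3$ over $\bZ[q,q^{-1}]$. For $n\ge3$ its part of degree at most $1$ can be taken to be the presentation of \cite{CKM}, written out as in section \ref{sec:pres}. It specializes to every commutative ring and every invertible $q$, and over no nonzero ring is there a shorter resolution, even an infinite one.

Over $\bC(q)$ we obtain the same statement for every simple $\g$, with length $\dim\g-2$. In particular the Temperley--Lieb category is the only one of these categories having a presentation without higher syzygies.

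We do not treat roots of unity outside type $A$, and our construction does not give closed formulas for the higher differentials.

\subsection{Webs and Hopf bimodules}
The proof follows the method by which Eilenberg--Ganea and Wall build a finite classifying space for a group; see \cite{Wall} and \cite[Chapter VIII]{Br}. The role of the group ring is played by the quantized coordinate ring $\cO$.

A presentation of a monoidal category with a fibre functor gives a presentation of its algebra of matrix coefficients \cite{EN,RV}. In section \ref{sec:X} we derive this construction. To a system $P$ of graded webs we attach a complex $X(P)$ of free Hopf bimodules over $\cO$, with a summand in degree $k+2$ for each kind of vertex of degree $k$. A Hurewicz theorem shows that the first unwanted homology groups of $P$ and of $X(P)$ agree. The shift by two explains the number $\dim\g-2$.

It remains to resolve $\cO$ by finitely many free Hopf bimodules. A projective resolution is not enough, because its last term could have a nontrivial class in $K$-theory. In section \ref{sec:O} we solve this problem over a Borel subgroup, where that class is seen to vanish, and then induce. Reduction to the Borel subgroup is used for a related generation statement at $q=1$ by Fargues and Scholze \cite[\S VIII.5]{FS}. Section \ref{sec:fp} supplies a finite presentation from which to start outside type $A$.

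\subsection{Upward webs and the resultant}
For upward $\GL_n$-webs over $\bC(q)$ we can count the syzygies exactly (Theorem \ref{thm:res}). Let $\|\Res_n\|$ be the sum of the absolute values of the coefficients of the resultant of two generic polynomials of degree $n$. The smallest resolution has exactly $\|\Res_n\|-n+1$ kinds of vertex, and the monomials of the resultant give their sources and targets. For $n=2$ there are $7$, and for $n=3$ there are $50$.

\section{Free dg spiders}\label{sec:free}

\subsection{The category \texorpdfstring{$\Rep$}{Rep}}
We work in one of two cases:
\begin{itemize}
\item[(A)] $\g=\fsl_n$ and $R=\bZ[q,q^{-1}]$, with Lusztig's integral form of $U_q(\g)$;
\item[(G)] $\g$ is any simple complex Lie algebra and $R=\bC(q)$.
\end{itemize}
Fix a finite set $I$ of labels, with a module $V_i$ for each $i\in I$. One label $u$ has $V_u=R$. The other $V_i$ are isomorphic to fundamental representations, and every fundamental representation occurs. For example, in case (A) we can take the labels $1^\pm,\dots,(n-1)^\pm$ of \cite{CKM}, and let $u$ be the strand labelled $n$.

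For a word $a$ in $I$ let $V_a$ be the corresponding tensor product. The strict monoidal category $\Rep$ has the words as objects, and $\Rep(a,b)=\Hom_{U_q(\g)}(V_a,V_b)$. These are free $R$-modules of finite rank, and their formation commutes with base change.

\subsection{Resolutions}
Let $\Sigma$ be a set of generators $s\colon a_s\to b_s$, each with a degree $|s|\ge0$ and a \emph{nonempty} target $b_s$. Let $\FSp(\Sigma)$ be the free graded $R$-linear strict monoidal category on $I$ and $\Sigma$, with the Koszul sign in the interchange law. A \textbf{diagram} is a composite of \textbf{slices} $1\ot s\ot1$, taken up to interchange. We draw it from bottom to top, with one vertex for each slice. Call a vertex \textbf{exposed} if its outgoing edges end at consecutive points of the top boundary.

\begin{lem}\label{lem:diagrams}
An exposed vertex can be moved to the top slice. A diagram is determined by its underlying graph, together with the orderings of the boundary and of the inputs and outputs of each vertex. The diagrams, with a choice of sign for each, are a basis of $\FSp(\Sigma)$.
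\end{lem}
\begin{proof}
Let $v$ be exposed and let $v'$ be the vertex in the next slice. Then $v'$ uses no output of $v$. It does not lie between two outputs of $v$ either, since every vertex is joined to the top boundary by an upward path. So $v$ and $v'$ can be interchanged. The second claim follows by induction, as the vertex in the top slice is always exposed. The upward paths also show that the ordered graph has no nontrivial automorphisms. Hence no sequence of interchanges identifies a diagram with its negative.
\end{proof}

\begin{defn}
A \textbf{free dg spider} is a category $P=\FSp(\Sigma)$ with a differential $d$ of degree $-1$ which is a derivation for $\circ$ and $\ot$, and a monoidal dg functor $\Gamma\colon P\to\Rep$ which is the identity on objects. Its \textbf{length} is $\sup|s|$, and it is \textbf{finite} if $\Sigma$ is finite.

It is a \textbf{resolution} if $\Gamma\colon P(a,b)\to\Rep(a,b)$ is a quasi-isomorphism for all $a$ and all $b\neq\emp$. It is a \textbf{presentation} if it has length at most $1$ and $H_0P(a,b)\cong\Rep(a,b)$ via $\Gamma$ for all such $a,b$.
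\end{defn}

We write $P^k$ for the free dg spider on the generators of $P$ of degree at most $k$.

\begin{rem}
No intertwiners are lost by excluding $b=\emp$, since $V_u=V_\emp$. A cap is drawn as a vertex with one outgoing edge labelled $u$, and a closed web as a morphism $\emp\to u$. The convention prevents components from floating freely. Such components would generate a graded commutative algebra, and over $\bZ$ symmetric powers do not preserve quasi-isomorphisms.
\end{rem}

\subsection{Presentations}\label{sec:pres}
We check that this notion of presentation includes the usual one.

\begin{lem}\label{lem:unit}
Let $Q$ be a strict monoidal dg category whose objects are the words. Let $\eta\colon\emp\to u$ be a cycle of degree $0$ such that $\eta\ot1_i$ and $1_i\ot\eta$ are invertible in $H_0Q$ for all $i\in I$. Then $\eta\ot1_u=1_u\ot\eta$ in $H_0Q$, and $-\circ\eta\colon Q(u,b)\to Q(\emp,b)$ is a homotopy equivalence for $b\ne\emp$.
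\end{lem}
\begin{proof}
The difference $f=\eta\ot1_u-1_u\ot\eta$ satisfies $f\eta=0$. In $H_0Q$ we get $(f\ot1_u)(\eta\ot1_u)=0$, so $f\ot1_u=0$. Then $(1_{uu}\ot\eta)f=(f\ot1_u)(1_u\ot\eta)=0$, so $f=0$. If $l$ represents the inverse of $\eta\ot1_b$, the interchange law now shows that $g\mapsto l(1_u\ot g)$ is a homotopy inverse of $-\circ\eta$.
\end{proof}

\begin{prop}\label{prop:convert}
Suppose given generators and relations, in the usual sense, for the linear monoidal subcategory of $\Rep$ on the words in $I\smallsetminus\{u\}$. Replace every empty target by $u$, and adjoin $\eta\colon\emp\to u$ together with inverses of all $\eta\ot1_i$ and $1_i\ot\eta$. Then the given relations can be rewritten in these generators so as to give a presentation. It is finite if the given one is.
\end{prop}
\begin{proof}
Let $Q_0$ be the linear monoidal category on the new generators, subject only to the relations defining the inverses, and let $Q$ be any quotient of $Q_0$. We claim that $Q\to Q[\eta^{-1}]$ is bijective on morphisms with nonempty target.

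Put $\tau a=a$ for $a\ne\emp$ and $\tau\emp=u$, and set $\bar Q(a,b)=Q(\tau a,\tau b)$. Inserting $\eta$ gives isomorphisms $\tau(ab)\to\tau a\,\tau b$, which are unambiguous and associative by Lemma \ref{lem:unit}. They make $\bar Q$ strict monoidal. The same lemma gives a monoidal functor $Q\to\bar Q$ which inverts $\eta$ and is bijective on morphisms with nonempty target. A monoidal functor on $Q$ which inverts $\eta$ extends uniquely to $\bar Q$, by conjugating with $\eta$. So $\bar Q=Q[\eta^{-1}]$, proving the claim.

Now $Q_0[\eta^{-1}]$ is free on the given generators and an isomorphism $\emp\cong u$. By the claim each given relation, composed with $\eta$ if its target is empty, lifts to $Q_0$. The quotient $Q$ by these lifts has $Q[\eta^{-1}]=\Rep$, and we apply the claim again.
\end{proof}

A finite pivotal presentation becomes a finite monoidal one on listing the cups, caps and isotopy relations. Thus in case (A) the webs of \cite{CKM} give a finite presentation, by \cite{El}.

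\section{Statement and proof of the main theorem}

\subsection{Hopf bimodules}\label{sec:hopf}
Let $\cO$ be the quantized coordinate ring of the simply connected group with Lie algebra $\g$. It is a Noetherian domain, free over $R$, and a Hopf algebra with bijective antipode $S$. In case (A) we have $\cO=M/(\det_q-1)$, where $M=\bigoplus_m M_m$ is the algebra of quantum $n\times n$ matrices.

Each $V_a$ is a right $\cO$-comodule and $V_b^*$ is a left one. So $E(a,b)=V_b^*\ot V_a$ is a bicomodule, and $E(a,b)\ot E(a',b')\cong E(aa',bb')$. For a bicomodule $N$ put $N(a,b)=\Hom(E(a,b),N)$. Then
\begin{equation}\label{eq:eval}
\cO(a,b)=\Rep(a,b),\qquad E(a',b')(a,b)=\Rep(b',b)\ot\Rep(a,a').
\end{equation}
A complex $N$ is \textbf{strongly exact} in some degree if all the complexes $N(a,b)$ are exact in that degree. \textbf{Strong quasi-isomorphisms} are defined in the same way. It is enough to test nonempty $a$ and $b$, since $\emp$ can be replaced by $u$.

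Let $\cE$ be the category of direct summands of direct sums of the $E(a,b)$. Call a bicomodule \textbf{good} if it is flat over $R$ and has a finite resolution by objects of $\cE$. We use the following standard facts.
\begin{itemize}
\item[(F1)] $\Ext^i(E(a,b),E(a',b'))=0$ for $i>0$.
\item[(F2)] $\cO$ is the union of an increasing sequence of good sub-bicomodules. In case (A) each $M_m$ is good.
\item[(F3)] Every dual Weyl module has a finite resolution by finite sums of the $V_a$.
\end{itemize}
In case (G) they follow from semisimplicity and induction on highest weights. In case (A) they come from the theory of tilting modules; see \cite[Chapters 27 and 29]{Lu} and \cite{DPS}, and \cite{Do} over fields. Namely, the $V_a$ have both Weyl and dual Weyl filtrations, which gives (F1). Each dual Weyl module is a quotient of some $V_a$, with kernel filtered by lower dual Weyl modules, which gives (F3). The bicomodule $M_m$ is filtered by outer tensor products of dual Weyl modules, and $\cO$ is the union of the $M_m\oplus\dots\oplus M_{m+n-1}$, which gives (F2). These facts remain true after base change to a field.

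Tensor products of good bicomodules are good, and $\Ext^i(E(a,b),-)$ commutes with filtered colimits. Hence
\begin{equation}\label{eq:acyclic}
\Ext^{>0}(E(a,b),N)=0\quad\text{if $N$ is a tensor product of good bicomodules and copies of $\cO$.}
\end{equation}
In particular a bounded exact complex of such $N$ is strongly exact.

A \textbf{Hopf bimodule} is an $\cO$-bimodule in the monoidal category of bicomodules. Put
\[
L(a,b)=\cO\ot E(a,b)\ot\cO .
\]
Direct sums of these are called \textbf{free}, and $\cL$ denotes the category of finite such sums. Maps and extensions of Hopf bimodules from $L(a,b)$ to $N$ are the same as those of bicomodules from $E(a,b)$ to $N$. Each Hopf bimodule $N$ defines an $\cL$-module $\underline N=\Hom(-,N)$, and strong exactness means exactness of these $\cL$-modules.

\subsection{The main result}

\begin{thm}\label{thm:main}
In each of the cases \textup{(A)} and \textup{(G)}:
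\begin{enumerate}
\item $\Rep$ has a finite resolution $P$ of length $\dim\g-2$. If $\g\ne\fsl_2$, then $P^1$ may be any prescribed finite presentation.
\item For every nonzero commutative $R$-algebra $R'$, the spider $P\ot R'$ is a resolution of $\Rep\ot R'$, and every resolution of $\Rep\ot R'$ has length at least $\dim\g-2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the complex $X(P)\to\cO$ constructed in section \ref{sec:X}. Its terms are
\begin{equation}\label{eq:X}
X_0=L(\emp,\emp),\qquad X_1=\bigoplus_{i\in I}L(i,i),\qquad X_{k+2}=\bigoplus_{|s|=k}L(a_s,b_s).
\end{equation}
Put $\ell=\dim\g$.

{\bf Existence for $\g\ne\fsl_2$.} Let $P^1$ be a finite presentation. One exists by section \ref{sec:pres} in case (A), and by Propositions \ref{prop:fp} and \ref{prop:convert} in case (G). By Theorem \ref{thm:hurewicz} the sequence
\[
\underline X_3\to\underline X_2\to\underline X_1\to\underline X_0\to\underline\cO\to0
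\]
given by $X(P^1)$ is exact. By Theorem \ref{thm:finite}, $\underline\cO$ has a finite resolution by finitely generated free $\cL$-modules, and its projective dimension is at most $\ell$. By Schanuel's lemma we can continue the sequence with finitely generated free modules up to degree $\ell-1$, and the kernel $Z$ in that degree is projective and stably free. Choose $L,L'\in\cL$ with $Z\oplus\underline L\cong\underline L'$. Add $L$ to $X_{\ell-1}$ with zero differential, and put $X_\ell=L'$. As $\ell\ge8$, this leaves $X_0,\dots,X_3$ unchanged. We have a strongly exact complex $X\to\cO$ of length $\ell$ with terms in $\cL$. By Proposition \ref{prop:realize} it is $X(P)$ for a resolution $P$ extending $P^1$.

{\bf Existence for $\g=\fsl_2$.} First let $I=\{u,x\}$. Take a generator $\eta\colon\emp\to u$. For each of the maps $\eta\ot1_i$ and $1_i\ot\eta$, take a left inverse and a separate right inverse, with one relation apiece. Take also $\cup\colon\emp\to xx$ and $\cap_1,\cap_2\colon xx\to u$, with relations
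\[
(\cap_1\ot1)(1\ot\cup)=\eta\ot1_x,\qquad(1\ot\cap_2)(\cup\ot1)=1_x\ot\eta,\qquad\cap_1\circ\cup=-(q+q^{-1})\eta .
\]
After inverting $\eta$ we get $\cap_1=(\cap_1\ot\cap_2)(1\ot\cup\ot1)=\cap_2$, and hence the Temperley--Lieb category. By the claim in the proof of Proposition \ref{prop:convert}, we have a presentation $P$.

The complex $X(P)\to\cO$ is exact in degrees at most $2$ by Theorem \ref{thm:hurewicz}. Applying $R\ot_\cO-$ gives the beginning of a free resolution of the right $\cO$-module $R$. Each one-sided inverse has the same rank as its relation, so the alternating sum of the ranks is
\[
1-(1+4)+(1+4+4+4)-(4+4+1)=0 .
\]
Since $R$ is a torsion module over the Noetherian domain $\cO$, the kernel in degree $3$ has rank zero, and so vanishes. The functor $R\ot_\cO-$ is exact and faithful on Hopf bimodules (section \ref{sec:YD}). Thus $X_3\to X_2$ is injective, and $P$ is a resolution by Proposition \ref{prop:realize}. A further label is added with an isomorphism to $x$ and two one-sided inverses, which contributes $-4+12-8=0$ to the sum.

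{\bf Base change and optimality.} For a resolution, the cone of $P(a,b)\to\Rep(a,b)$ is a bounded below acyclic complex of free modules when $b\neq\emp$. It stays acyclic under base change. So for the lower bound we may assume that $R'$ is a field, and replace $R$ by it. A resolution of length $k$ gives, by Theorem \ref{thm:hurewicz}, a free bimodule resolution of $\cO$ of length $k+2$. Thus the trivial $\cO$-module has projective dimension at most $k+2$.

In case (G) this dimension is $\dim\g$; see the proof of Theorem \ref{thm:finite}. In case (A), $M$ is an iterated Ore extension in $n^2$ variables and $\det_q-1$ is central and regular. Hence $\Ext^{n^2-1}_\cO(R,\cO)\cong\Ext^{n^2}_M(R,M)\neq0$ by the Rees lemma (compare \cite{LS}). In both cases $k+2\ge\dim\g$.
\end{proof}

\section{The complex \texorpdfstring{$X(P)$}{X(P)}}\label{sec:X}

The only representation theory used in this section is \eqref{eq:eval}, (F1) and (F2).

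\subsection{Layers}
A \textbf{layer} is a tensor product of generators and identity strands, that is, a word in $I\sqcup\Sigma$. Let $\mathrm{Bar}(a,b)$ be the reduced bar complex of $\FSp(\Sigma)$, with no internal differential. It is spanned by the chains $[D_m|\cdots|D_1]$ of nonidentity diagrams leading from $a$ to $b$, and its differential composes neighbours.

\begin{lem}\label{lem:layers}
The homology of $\mathrm{Bar}(a,b)$ has a basis indexed by the layers from $a$ to $b$. A layer with $m$ vertices is represented by the signed sum of the $m!$ ways to write it as a chain of slices.
\end{lem}
\begin{proof}
Let $R_0$ be the span of the identity morphisms, on which all generators act by zero. The bar complex computes $\Tor^{\FSp(\Sigma)}(R_0,R_0)$, which is graded by the composite diagram.

Consider the complex of free right $\FSp(\Sigma)$-modules spanned by pairs $(H,D')$, where $H$ is a layer placed on top of a diagram $D'$. The degree is the number of vertices of $H$. The differential is the signed sum over the ways to move one vertex from $H$ into $D'$. By Lemma \ref{lem:diagrams}, the pairs with a given composite $D$ correspond to the subsets of the set of exposed vertices of $D$. If $D$ is not an identity this set is nonempty, and we get the augmented chain complex of a simplex. So we have a free resolution of $R_0$.

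It follows that the $D$-component of $\Tor$ vanishes unless $D$ is a layer. For a layer with $m$ vertices it is free of rank one, in bar degree $m$. There are no boundaries in this degree, and the signed sum is a cycle with coefficients $\pm1$, so it is a generator.
\end{proof}

\subsection{Matrix coefficients}
Let $P$ be a free dg spider and let $\bar P$ be its quotient by the span of the identities. Form the normalized two-sided bar complex
\[
B(P)=\bigoplus_{a_0,\dots,a_m}V_{a_m}^*\ot\bar P(a_{m-1},a_m)[1]\ot\cdots\ot\bar P(a_0,a_1)[1]\ot V_{a_0},
\]
where $P$ acts on the two ends through $\Gamma$. The shuffle map followed by the tensor product of $P$ makes $B(P)$ a dg algebra in bicomodules. Taking matrix coefficients gives a map of dg algebras $B(P)\to\cO$. By \eqref{eq:eval},
\begin{equation}\label{eq:B}
B(P)(a,b)=\Rep(-,b)\ot^{\mathbb L}_P\Rep(a,-).
\end{equation}
Put $W=\bigoplus_{i\in I}E(i,i)\oplus\bigoplus_{s\in\Sigma}E(a_s,b_s)[|s|+1]$.

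\begin{prop}\label{prop:omega}
There are a differential on the tensor algebra $\Omega(P)=T(W)$ and a map of dg algebras in bicomodules $\phi\colon\Omega(P)\to B(P)$ which is a strong quasi-isomorphism. They are constructed successively for the $P^k$.
\end{prop}
\begin{proof}
If there are no generators then $B(P)=\bigoplus_aE(a,a)=T(W)$. Suppose the construction made for $P^{k-1}$, and let $s\colon a\to b$ have degree $k$. The chain $[s]$ is an element of $B(P^k)(a,b)$, and $d[s]$ is a cycle of $B(P^{k-1})(a,b)$. Choose a cycle $y_s\in\Omega(P^{k-1})(a,b)$ and $x_s\in B(P^{k-1})(a,b)$ with $\phi(y_s)=d[s]+dx_s$. On the summand of $W$ belonging to $s$, let $d$ be $y_s$ and let $\phi$ be $[s]+x_s$.

Give each label cost $0$. Give $s$ a positive integer cost exceeding the total cost of every monomial in $ds$, $y_s$ and $x_s$. Filter $\Omega(P^k)$ and $B(P^k)$ by total cost. The associated graded map goes from $T(W)$, with zero differential, to $\bigoplus_{a,b}E(a,b)\ot\mathrm{Bar}(a,b)$. The summands of $T(W)$ are indexed by layers, and each is sent to the corresponding shuffle product. By Lemma \ref{lem:layers} this is a strong quasi-isomorphism. The filtrations are exhaustive and bounded below, so $\phi$ is one too. Finally take the union over $k$.
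\end{proof}

Write $\Omega=\Omega(P)$. Identify $\Omega\ot W\ot\Omega$ with the kernel of the multiplication $\Omega\ot\Omega\to\Omega$, and let $\delta y$ be the element corresponding to $y\ot1-1\ot y$. The dg bimodule
\[
Y=\cone(\Omega\ot W\ot\Omega\to\Omega\ot\Omega)
\]
maps to $\Omega$ by a homotopy equivalence of left dg modules in bicomodules, and also of right ones. We define
\[
X(P)=\cO\ot_\Omega Y\ot_\Omega\cO .
\]
This is a complex of free Hopf bimodules with terms \eqref{eq:X}, augmented by the multiplication $X_0\to\cO$. Its part in degrees at most $k+2$ is $X(P^k)$. The differential on $L(a_s,b_s)$ is given by $\pm\delta y_s$.

\subsection{A Hurewicz theorem}

\begin{thm}\label{thm:hurewicz}
Let $k\ge1$. Suppose that $P^1$ is a presentation, and that $H_jP(a,b)=0$ for $0<j<k$ and all nonempty $a,b$.
\begin{enumerate}
\item The augmented complex $X(P)\to\cO$ is exact and strongly exact in degrees less than $k+2$.
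\item For nonempty $a,b$ there is an isomorphism
\[
h\colon H_kP(a,b)\to H_{k+2}\bigl(X(P)(a,b)\bigr).
\]
It sends a cycle $z$ to $\delta y$, where $y\in\Omega(a,b)$ is any cycle with $\phi(y)$ homologous to $[z]$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $m=k+1$ and $J=\cone(\Omega\to\cO)[-1]$.

{\bf Step 1.} We show that $H_jJ(a,b)=0$ for $j<m$, and that $z\mapsto y$ gives $H_kP(a,b)\cong H_mJ(a,b)$.

Let $P^\circ$ be the full subcategory on the nonempty words. In a chain of $B(P)$ only $a_0$ can be empty. So the quotient $B(P)(a,b)/B(P^\circ)(a,b)$ is the tensor product of $\Rep(a,\emp)$ with the cone of
\[
\Rep(-,b)\ot^{\mathbb L}_{P^\circ}P(\emp,-)\to\Rep(\emp,b).
\]
By Lemma \ref{lem:unit} the left side is $\Rep(u,b)$, and the cone is acyclic. Thus we may replace $P$ by $P^\circ$ in \eqref{eq:B}.

The kernel $\mathfrak k$ of $\Gamma$ on $P^\circ$ has no homology below degree $k$, and $H_k\mathfrak k=H_kP^\circ$. On nonempty words there is a triangle
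\[
\Rep\ot^{\mathbb L}_{P^\circ}\mathfrak k\to\Rep\to\Rep\ot^{\mathbb L}_{P^\circ}\Rep,
\]
whose second map is split by composition. The lowest homology of the first term is $\Rep\ot_{H_0P^\circ}H_k\mathfrak k=H_kP^\circ$. The connecting map sends $[z]$ to $\pm z$. Now apply Proposition \ref{prop:omega}.

{\bf Step 2.} We show that $J$ is exact below degree $m$, and that $J\ot N\ot J$ is strongly exact below degree $2m$ for $N\in\cE$.

Write $\cO=\bigcup_t\cO_t$ as in (F2), with finite resolutions $Z^t\to\cO_t$ in $\cE$. These are strongly exact by \eqref{eq:acyclic}, so the inclusions lift to maps $Z^t\to Z^{t+1}$. Let $Z$ be the mapping telescope. Then $Z\to\cO$ is a quasi-isomorphism. By \eqref{eq:acyclic} and passage to the colimit it is a strong quasi-isomorphism, and it remains one after tensoring on either side with objects of $\cE$ or copies of $\cO$.

Since $\Omega$ is a complex in $\cE$ in nonnegative degrees, $\Omega\to\cO$ lifts to a chain map $\Omega\to Z$. Put $J'=\cone(\Omega\to Z)[-1]$. Then $J'\to J$ is a quasi-isomorphism and a strong one, and $J'\ot N\ot J'\to J\ot N\ot J$ is a strong quasi-isomorphism. Now $J'$ is a bounded below complex in $\cE$ which is strongly exact below degree $m$. A map in $\cE$ which is surjective on all the spaces $\Hom(E(a,b),-)$ splits. So $J'$ is homotopy equivalent to a complex concentrated in degrees at least $m$, and both claims follow.

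{\bf Step 3.} Put $Y'=\cO\ot_\Omega Y$, so that $Y'\to\cO$ is a homotopy equivalence. There are triangles
\[
Y'\ot_\Omega J\to Y'\to X(P),\qquad J\ot_\Omega Y\ot_\Omega J\to Y\ot_\Omega J\to Y'\ot_\Omega J .
\]
The first identifies the augmented complex $X(P)\to\cO$ with $(Y'\ot_\Omega J)[1]$. The complex $Y'\ot_\Omega J$ is filtered by $\cO\ot J$ and by positive shifts of complexes $\cO\ot N\ot J$ with $N\in\cE$. So it is exact below degree $m$.

In the same way, Step 2 shows that $J\ot_\Omega Y\ot_\Omega J$ is strongly exact below degree $2m$. Since $Y\ot_\Omega J\simeq J$ and $m<2m$, the second triangle gives
\[
H_jJ(a,b)\cong H_j\bigl((Y'\ot_\Omega J)(a,b)\bigr)\qquad(j\le m).
\]
With Step 1 this proves (1) and gives the isomorphism in (2). For the formula, let $y$ be a cycle of $\Omega$ of degree $m$. Its image in $\cO$ is zero, so $\delta y\in Y'$ has boundary $\pm1\ot y$. Hence the connecting map of the first triangle sends $\delta y$ to $\pm y$.
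\end{proof}

\begin{prop}\label{prop:realize}
Let $P^1$ be a presentation. Let $X\to\cO$ be a strongly exact complex of free Hopf bimodules which agrees with $X(P^1)$ in degrees at most $3$. Then $X=X(P)$ for a resolution $P$ extending $P^1$.
\end{prop}
\begin{proof}
Suppose we have built $P^k$ with $X(P^k)=X_{\le k+2}$ and with no homology in degrees $0<j<k$. Consider a summand $L(a,b)$ of $X_{k+3}$, where we may take $a$ and $b$ nonempty. Its differential is a cycle in $X_{k+2}(a,b)$. In this top degree of $X(P^k)$, cycles and homology classes are the same. So the cycle is $h(z)$ for a cycle $z\in P^k(a,b)$ of degree $k$. Adjoin a generator $s\colon a\to b$ of degree $k+1$ with $ds=\pm z$. Since $d[s]=\pm[ds]$, the formula for $h$ shows that, with the right sign, $L(a_s,b_s)$ acquires the prescribed differential.

Doing this for every summand gives $P^{k+1}$ with $X(P^{k+1})=X_{\le k+3}$. The homology below degree $k$ is unchanged, and $H_kP^{k+1}(a,b)\cong H_{k+2}X(a,b)=0$ by Theorem \ref{thm:hurewicz}. The union of the $P^k$ is a resolution, the case $a=\emp$ being covered by Lemma \ref{lem:unit}.
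\end{proof}

\section{A finite free resolution of \texorpdfstring{$\cO$}{O}}\label{sec:O}

We write $\langle\,\cdots\rangle$ for the triangulated subcategory generated by some objects of a derived category. We do \emph{not} close it under direct summands.

\subsection{Yetter--Drinfeld modules}\label{sec:YD}
Let $A$ be the quotient Hopf algebra of $\cO$ belonging to a Borel subgroup. In case (A) it is obtained by killing the matrix entries $x_{ij}$ with $i>j$. Let $\Lambda$ be the weight lattice, with grouplike elements $e^\lambda\in A$ and rank one comodules $R_\lambda$. We use two more standard facts.
\begin{itemize}
\item[(B1)] $A=\bigoplus_{m\ge0}A_m$ is a graded Hopf algebra with $A_0=R[\Lambda]$, and each $A_m$ is free of finite rank over $A_0$. An element of left weight $\mu$ and right weight $\nu$ has degree $\hgt(\nu-\mu)$, for a linear function $\hgt$. The algebra $A$ is Noetherian of finite global dimension.
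\item[(B2)] (Kempf vanishing.) For $\lambda$ in a suitable closed Weyl chamber, the induced $\cO$-comodule $\Ind R_\lambda$ is a dual Weyl module, equal to $R$ for $\lambda=0$, and the higher derived functors of $\Ind$ vanish on $R_\lambda$.
\end{itemize}
For (B1), recall that $A$ is a skew group ring of $\Lambda$ over the quantized coordinate ring of the unipotent radical, which is an iterated Ore extension of $R$. For (B2) see \cite{RH}, and the end of its introduction for the ground ring $\bZ[q,q^{-1}]$.

Let $\cY_G$ be the category of right $\cO$-modules with a right $\cO$-coaction satisfying
\[
(xf)_0\ot(xf)_1=x_0f_2\ot S(f_1)x_1f_3\qquad(f\in\cO).
\]
Define $\cY_B$ in the same way, with a right $\cO$-action and a right $A$-coaction. We omit the map $\cO\to A$ from formulas.

Let $\cM$ be the category of right $\cO$-modules in $A$-bicomodules. For an $A$-comodule $V$ and $Z\in\cM$, let $V\boxtimes Z\in\cY_B$ be $V\ot Z$, with the action on $Z$ and the coaction
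\[
v\ot z\mapsto v_0\ot z_0\ot S(z_{-1})v_1z_1 .
\]
The same formula defines $V\boxtimes\cO\in\cY_G$ for an $\cO$-comodule $V$. In both categories $-\boxtimes\cO$ is left adjoint to forgetting the action.

The functor $R\ot_\cO-$ is an equivalence from Hopf bimodules to $\cY_G$ \cite{Sch}. It sends $\cO$ to $R$, and $L(a,b)$ to $(V_b^\vee\ot V_a)\boxtimes\cO$, where $V_b^\vee$ is the dual comodule. Duals of fundamental representations are fundamental. So $\cL$ corresponds to the finite sums of objects $V_c\boxtimes\cO$.

\subsection{The Borel subgroup}
Let $\cY_A\subset\cY_B$ consist of the finitely generated objects on which $\cO$ acts through $A$. The next lemma is modelled on resolutions by Verma modules.

\begin{lem}\label{lem:verma}
In $D^b(\cY_A)$ the object $R$ lies in $\langle R_\lambda\boxtimes A:\lambda\in\Lambda\rangle$. Its class in the Grothendieck group of this subcategory is zero.
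\end{lem}
\begin{proof}
The projection $A\to A_0$ decomposes $N\in\cY_A$ into weight spaces $N_\lambda$, which are finitely generated $A_0$-modules. Give $N_\lambda$ degree $\hgt\lambda$. The action of $A_m$ raises degree by $m$, and the component of the coaction in $N\ot A_m$ lowers it by $m$.

For an $A_0$-module $Q$, let $Z_\lambda(Q)$ be $Q\ot_{A_0}A$ with coaction $x\ot f\mapsto x\ot f_2\ot S(f_1)e^\lambda f_3$. This is an exact functor, and $Z_\lambda(A_0)=R_\lambda\boxtimes A$. The ring $A_0$ is a Laurent polynomial ring over $\bZ$ or a field, so its finitely generated modules have finite free resolutions. Hence $Z_\lambda(Q)$ lies in our subcategory when $Q$ is finitely generated.

Suppose that $N\ne0$ and $\Tor^A_{>0}(N,A_0)=0$. Take a nonzero $N_\lambda$ of least degree. On it the coaction is $x\mapsto x\ot e^\lambda$, so there is a map $Z_\lambda(N_\lambda)\to N$. Let $N'$ be its cone. Then $N'\ot^{\mathbb L}_AA_0$ is concentrated in homological degree zero, where it is $N\ot_AA_0$ with the weight $\lambda$ removed. The ideals $A_{\ge m}$ filter the left module $A$ by sums of copies of $A_0$, and the resulting filtration of $N'\ot^{\mathbb L}_AA$ is finite in each weight. So $N'$ is itself concentrated in homological degree zero. By induction on the number of weights of $N\ot_AA_0$, we conclude that $N$ lies in our subcategory.

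An arbitrary $N\in\cY_A$ is a quotient of $V\boxtimes A$, where $V$ is a subcomodule finite over $R$. We have $\Tor^A_{>0}(V\boxtimes A,A_0)=0$. By (B1), after passing to the kernel finitely many times we reach the previous case. This proves the first claim.

The formal character $\sum_\mu\operatorname{rank}_{A_0}(N_\mu)e^\mu$ is additive, and it vanishes for $N=R$. The character of $R_\lambda\boxtimes A$ is $e^\lambda$ plus terms of higher degree, so these characters are linearly independent. This proves the second claim.
\end{proof}

\begin{lem}\label{lem:point}
In case \textup{(A)}, $R_\lambda\boxtimes A$ lies in $\langle R_\mu\boxtimes\cO:\mu\in\Lambda\rangle\subset D(\cY_B)$. In case \textup{(G)} it is a direct summand of an object of this subcategory.
\end{lem}
\begin{proof}
The exact functor $R_\lambda\boxtimes-\colon\cM\to\cY_B$ sends $\chi\ot Z$ to some $R_\mu\boxtimes Z$ when $\chi$ is a bicomodule of rank one. So it suffices to prove the corresponding statements for $A$ and the objects $\chi\ot\cO$ of $\cM$.

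{\bf Case (A).} List the entries $x_{ij}$ with $i>j$ as $z_1,z_2,\dots$, in order of decreasing $i-j$. The defining relations of $M$ say that two entries commute up to a power of $q$, except that $x_{ij}x_{kl}-x_{kl}x_{ij}$ is a multiple of $x_{il}x_{kj}$ when $i<k$ and $j<l$. If $x_{ij}$ or $x_{kl}$ is on the list, then $x_{kj}$ comes earlier. So $M^{(t)}=M/(z_1,\dots,z_t)$ has a basis of ordered monomials in the remaining entries, and $z_{t+1}$ is normal and regular in it.

The element $\det_q-1$ acts injectively on the graded module $M^{(t+1)}$, as one sees from the terms of lowest degree. Hence $z_{t+1}$ is still regular in $\cO^{(t)}=M^{(t)}/(\det_q-1)$. From $\Delta x_{ij}=\sum_kx_{ik}\ot x_{kj}$ we see that it spans an $A$-bicomodule $\chi$ of rank one there. We obtain exact sequences
\[
0\to\chi\ot\cO^{(t)}\to\cO^{(t)}\to\cO^{(t+1)}\to0
\]
in $\cM$. The first $\cO^{(t)}$ is $\cO$ and the last is $A$, so we are done.

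{\bf Case (G).} Let $Z\in\cM$ be finitely generated and projective over $\cO$. The exact functor $N\mapsto N\ot Z$ from bicomodules to $\cM$ has a right adjoint, which preserves injectives. Its underlying vector space is $\Hom_\cO(Z,-)$: this is clear for $Z=N'\ot\cO$ with $N'$ finite dimensional, and follows in general from a presentation by such objects. So the right adjoint is exact, and
\[
\Ext^i_\cM(Z,Z')=\Ext^i_{A\text{-bicomod}}\bigl(R,\Hom_\cO(Z,Z')\bigr).
\]
Since the positive part of $U_q(\g)$ has finite global dimension, the right side vanishes for $i$ above a bound depending only on $\g$.

The ring $\cO$ is Noetherian of finite global dimension \cite{GZ}. So $A$ has a resolution by objects $N_j\ot\cO$ with $N_j$ finite dimensional, whose syzygies are eventually projective over $\cO$. It follows that $\Ext^i_\cM(A,-)=0$ for large $i$. Therefore $A$ is a summand, in $D(\cM)$, of a sufficiently long initial segment of this resolution. Each $N_j$ is filtered by bicomodules of rank one.
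\end{proof}

\subsection{Induction}
For an $A$-comodule $N$, derived induction is computed by the cobar complex $C(N)$, with terms $C^j(N)=N\ot A^{\ot j}\ot\cO$.

\begin{lem}\label{lem:ind}
The functor $C$ lifts to an exact functor from $\cY_B$ to complexes in $\cY_G$. We have $C(R)\simeq R$, and $C(R_\lambda\boxtimes\cO)\in\langle V_a\boxtimes\cO\rangle$ for all $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
Write the iterated coproduct of $f\in\cO$ as $f_{-j-1}\ot\dots\ot f_0\ot\dots\ot f_{j+1}$, and set
\[
(x\ot g^1\ot\dots\ot g^{j+1})f=xf_0\ot S(f_{-1})g^1f_1\ot\dots\ot S(f_{-j-1})g^{j+1}f_{j+1}.
\]
The first coface commutes with this action by the definition of $\cY_B$. The others do because $S$ reverses the coproduct. For the same reason, the coaction on the last factor makes $C^j(N)$ an object of $\cY_G$. The unit $R\to C(R)$ is a map in $\cY_G$, and a quasi-isomorphism by (B2).

The inclusion $V\to V\boxtimes\cO$ induces a map $C(V)\boxtimes\cO\to C(V\boxtimes\cO)$. In each degree it is a composite of maps of the form $f\ot g\mapsto f_1\ot gf_2$ and $f\ot g\mapsto f_2\ot S(f_1)g$. These have inverses $f\ot g\mapsto f_1\ot gS^{-1}(f_2)$ and $f\ot g\mapsto f_2\ot S^2(f_1)g$. So it is an isomorphism, and it remains to show that $C(R_\lambda)\in\langle V_a\rangle$ in the derived category of $\cO$-comodules.

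The class $\mathcal S$ of comodules $N$ with $C(N)\in\langle V_a\rangle$ satisfies two out of three in short exact sequences. It is stable under $-\ot V_i$ by the tensor identity. By (B2) and (F3) it contains $R_\lambda$ for all $\lambda$ in a chamber. Let $\Lambda_0$ be the finite set of weights whose dominant conjugate has all coordinates at most $1$, and choose $\xi$ so that $\xi+\Lambda_0$ lies in that chamber. We show that $R_{\xi+\lambda}\in\mathcal S$ by induction on the norm of $\lambda$.

If $\lambda\notin\Lambda_0$, write $\lambda=w(\mu+\omega_i)$ with $w$ in the Weyl group, $\mu$ dominant and $(\mu,\alpha_i)>0$. Let $V$ be the fundamental representation of highest weight $\omega_i$. By induction $R_{\xi+w\mu}\ot V\in\mathcal S$. This comodule is filtered by one copy of $R_{\xi+\lambda}$ and by comodules $R_{\xi+w(\mu+\nu)}$, where $\nu\ne\omega_i$ is a weight of $V$. The difference $\omega_i-\nu$ is a sum of simple roots which includes $\alpha_i$, so $(\mu,\nu)<(\mu,\omega_i)$. Also $|\nu|\le|\omega_i|$. Hence $|\mu+\nu|<|\lambda|$, and the induction is complete.
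\end{proof}

\subsection{Finiteness and length}

\begin{thm}\label{thm:finite}
The $\cL$-module $\underline\cO$ has a finite resolution by finitely generated free modules, and its projective dimension is at most $\dim\g$.
\end{thm}
\begin{proof}
{\bf Case (G).} Comodules are semisimple, so the objects of $\cL$ are projective and strong exactness is exactness. By Lemmas \ref{lem:point} and \ref{lem:ind}, each $C(R_\lambda\boxtimes A)$ is isomorphic in $D(\cY_G)$ to a bounded complex of finitely generated projectives. By Lemma \ref{lem:verma} the same is true of $R\simeq C(R)$, and its class in the Grothendieck group of projectives is zero. A finite projective resolution with zero class can be made free by adding contractible complexes.

For the dimension we may extend scalars along an embedding of fields $\bC(q)\to\bC$. Goodearl and Zhang \cite[Theorem 0.1]{GZ} prove that $\cO$ has global dimension $\dim\g$ when $q\in\bC$ is transcendental. For a Hopf algebra this is the projective dimension of the trivial module. Bichon \cite{B2} proves that, for a cosemisimple Hopf algebra, the projective dimension of the trivial Yetter--Drinfeld module equals the global dimension as soon as it is finite. We have just seen that it is finite.

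{\bf Case (A).} By Lemmas \ref{lem:verma}, \ref{lem:point} and \ref{lem:ind} we have $R\in\langle V_a\boxtimes\cO\rangle$. Equivalently, $\cO\in\langle\cL\rangle$ in the derived category of Hopf bimodules. By \eqref{eq:acyclic} there are no higher extensions from $\cL$ to $\cL$ or to $\cO$. So the bounded homotopy category of $\cL$ embeds fully faithfully in the derived category. Thus $\cO$ is isomorphic to a bounded complex $F$ in $\cL$, and the only homology of $\underline F$ is $\underline\cO$, in degree $0$. The part of $\underline F$ in negative degrees splits off, leaving a stably free module in degree $0$. This gives the finite free resolution. Moreover the projective dimension $p$ of $\underline\cO$ is the largest integer with $\Ext^p(\cO,L)\ne0$ for some $L\in\cL$.

The algebra $M$ is Koszul, since it has a PBW basis, and its quadratic dual is a quantum exterior algebra on $n^2$ generators, which is Frobenius. (These statements hold over every residue field of $R$, and so over $R$; see \cite{PP} for Koszul algebras.) Let $K^j\subset M_1^{\ot j}$ be the $j$-th term of the Koszul dual coalgebra. It is a bicomodule, and it vanishes for $j>n^2$. The bicomodule $K^{n^2}$ has rank one, so is trivial, and the coproduct $K^{n^2}\to K^j\ot K^{n^2-j}$ makes these two bicomodules dual. For $m\geq1$ the bar complex of $M$ in internal degree $m$ gives an exact sequence
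\[
0\to K^m\to M_1^{\ot m}\to\cdots\to M_m\to0,
\]
in which the $m$ terms after $K^m$ are good. By \eqref{eq:acyclic}, for $L\in\cL$ we get
\begin{equation}\label{eq:amplitude}
\Ext^i(K^j,L)=\Ext^i(R,L\ot K^{n^2-j})=0\qquad(i>n^2-j)
\end{equation}
in bicomodules.

Let $\cK$ be the Koszul complex with $\cO\ot K^j\ot\cO$ in degree $j$. By \eqref{eq:amplitude}, $\Hom(\cK,L[i])=0$ for $i>n^2$. On the other hand $\cK$ computes $\cO\ot^{\mathbb L}_M\cO$. As $\det_q-1$ is central, regular and coinvariant, the homology of $\cK$ is $\cO$ in degrees $0$ and $1$. So there is a triangle $\cO[1]\to\cK\to\cO$, and an exact sequence
\[
\Hom(\cK,L[p+1])\to\Ext^p(\cO,L)\to\Ext^{p+2}(\cO,L)=0 .
\]
Hence $p+1\le n^2$.
\end{proof}

\section{Finite presentations in case (G)}\label{sec:fp}

The following proposition is needed only for those $\g$ not covered by \cite{Kup,CKM,BERT,BER}. Unlike those papers, it does not give closed formulas for the relations. The factorization of diagrams through low weights is in the spirit of Elias's double ladders \cite{El}. The use of the twist imitates Kostant's description of the Cartan product by the Casimir operator.

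\begin{prop}\label{prop:fp}
In case \textup{(G)}, the linear monoidal category of tensor products of fundamental representations is finitely presented.
\end{prop}
\begin{proof}
We may take one label $i$ for each fundamental weight $\omega_i$. Finite presentability descends along field extensions, so we may adjoin a root of $q$ over which the braiding $\beta$ is defined. The weight of a word is the sum of its fundamental weights, and we compare weights by dominance. If $a$ has weight $\lambda$, then $V_a$ has a unique \emph{top} summand $V(\lambda)$.

As generators take the crossings $\beta_{ij}^{\pm1}$ and, for every word $c$ of weight less than $\omega_i+\omega_j$, a basis of $\Rep(c,ij)$ and a basis of $\Rep(ij,c)$. Call the last two kinds \emph{rises} and \emph{falls}. Call a word \emph{small} if its weight is dominated by a sum of at most four fundamental weights. The slices between small words form a finite quiver. The kernel of the map from its path algebra to $\Rep$ has finite codimension, so is a finitely generated ideal. Impose these relations, and call the resulting monoidal category $\cD$.

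The relations make $\cD$ braided. Put $t_\lambda=q^{(\lambda,\lambda+2\rho)}$, so that $t_\mu\ne t_\lambda$ for dominant $\mu<\lambda$. Let $\theta_a$ be the full twist on $a$, multiplied by the $t_{\omega_i}$ of its letters. The relations make $\theta$ commute with the generators, so it is a natural automorphism of the identity of $\cD$. In $\Rep$ it acts on $V(\lambda)$ by $t_\lambda$. Finally, for suitable nonzero scalars $c_{ij}$ and $c_i$, the maps
\begin{equation}\label{eq:change}
\beta_{ij}-c_{ij}\beta_{ji}^{-1}\qquad\text{and}\qquad\beta_{ii}-c_i
\end{equation}
kill the top summand. So in $\cD$ they are linear combinations of composites of a fall followed by a rise. A \emph{valley} is a composite of slices in which every fall precedes every rise.

{\bf Valleys span $\Rep$.} Let $N_a\subset V_a$ be the common kernel of all composites of a braid followed by a fall. It contains the top summand, and braids carry the $N_a$ to one another. On these spaces $\beta_{ji}\beta_{ij}$ acts by $c_{ij}$, by \eqref{eq:change}. So every pure braid acts on $N_a$ by a scalar, and so does $\theta_a$. Hence $N_a$ is the top summand.

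By semisimplicity, a map $V_a\to V_b$ killing the top summand is a sum of maps which begin with a braid and a fall. Dually, a map whose image does not contain the top summand of $V_b$ is a sum of maps which end with a rise and a braid. If neither applies, then $a$ and $b$ have the same weight, and subtracting a multiple of a braid leads to the first case. Now use induction on the weights.

{\bf Valleys span $\cD$.} A \emph{peak} is a rise, followed by a braid on words of weight $\lambda$, followed by a fall. We claim that it is a linear combination of diagrams passing only through weights less than $\lambda$. Use induction on the number of crossings. By \eqref{eq:change}, changing a crossing alters the peak by a nonzero scalar and by composites of two peaks with fewer crossings. So we may assume that the strands of the braid which meet the two vertices, of which there are at most four, pass over all the others.

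Pull these strands and the two vertices to the left. By naturality of the braiding the peak becomes $\gamma''(f\ot\gamma)\gamma'$, where $\gamma,\gamma',\gamma''$ are braids and $f$ is a peak on at most four strands. By the previous step and the defining relations, $f$ is a linear combination of valleys. Each weight in a valley is at most that of its source or its target, and the claim follows. A diagram which is not a valley contains a peak. Removing the peak lowers the multiset of weights through which the diagram passes, so the process terminates.

{\bf The category $\cD$ is semisimple.} We work in the additive idempotent completion. We construct objects $T_\lambda$ mapping to $V(\lambda)$, with only scalar endomorphisms and with $\theta=t_\lambda$, such that a word of weight $\lambda$ is the sum of $T_\lambda$ and of objects $T_\mu$ with $\mu<\lambda$. Suppose this done below $\lambda$, and let $a$ have weight $\lambda$.

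A valley from $a$ to $a$ either is a braid or passes through a lower weight. The braids from $a$ to $a$ are generated by conjugates of the $\beta_{ji}\beta_{ij}$ and the $\beta_{ii}$. So by \eqref{eq:change} every endomorphism of $a$ is a scalar modulo maps factoring through lower weights. For $\theta_a$ the scalar is $t_\lambda$. Hence $\theta_a$ is annihilated by $(x-t_\lambda)\prod_t(x-t)$, where $t$ runs through the distinct values $t_\mu$ with $\mu<\lambda$.

Let $T_\lambda$ be the summand of $a$ on which $\theta=t_\lambda$. Up to isomorphism it depends only on $\lambda$, since words of equal weight are related by braids. By naturality of $\theta$ there are no nonzero maps between $T_\lambda$ and words of lower weight, so its endomorphisms are scalars. On the complement $\theta-t_\lambda$ is invertible. So the complement is a summand of a sum of lower words, and hence is a sum of objects $T_\mu$.

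Finally, a valley between words of weights $\lambda\ne\mu$ passes through a weight strictly below one of them. So $\Hom(T_\lambda,T_\mu)=0$, and $\cD\to\Rep$ is fully faithful.
\end{proof}

\section{Upward webs}\label{sec:res}

\subsection{The resultant}
In this section $R=\bC(q)$ and $n\ge2$. Let $\Rep^+$ be the category of tensor products of the $U_q(\fgl_n)$-modules $V_k=\bigwedge^k_q\bC_q^n$, with labels $1\le k\le n$. The \textbf{size} of a word is the sum of its labels. All morphisms preserve size, and we require the same of the generators of a free dg spider. There is no label $u$, and none is needed, since the empty word has no nonzero maps to or from other words. Section \ref{sec:X} then applies with the bialgebra $M$ in place of $\cO$. Its bicomodules are semisimple, and all of them lie in $\cE$.

Let $e_\alpha$ and $m_\alpha$ be the elementary and monomial symmetric polynomials in $n$ variables, where $\alpha$ runs over partitions with parts at most $n$. Define integers $r_{\alpha,\beta}=r_{\beta,\alpha}$ by
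\[
\Res_n=\prod_{i,j=1}^n(1-x_iy_j)=\sum_\alpha(-1)^{|\alpha|}e_\alpha(x)m_\alpha(y)=\sum_{\alpha,\beta}r_{\alpha,\beta}\,e_\alpha(x)e_\beta(y).
\]
Up to sign these are the coefficients of the resultant of two polynomials of degree $n$. Put $\|\Res_n\|=\sum|r_{\alpha,\beta}|$. Newton's identities and the formula $m_{(w-1,1)}=m_{(w-1)}e_1-m_{(w)}$, valid for $w\geq3$, give $r_{(w),(w)}=-w$ and
\begin{equation}\label{eq:coeffs}
r_{(w),(w-1,1)}=w,\qquad r_{(w-1,1),(w-j,1^j)}=(-1)^j\qquad(w\ge3,\ 1\le j\le w-2),
\end{equation}
whenever all parts are at most $n$.

\subsection{The smallest resolution}

\begin{thm}\label{thm:res}
The least number of generators of a resolution of $\Rep^+$ is $\|\Res_n\|-n+1$, and the least length is $n^2-2$. One resolution attains both. It has $|r_{\alpha,\beta}|$ generators $\alpha\to\beta$ for each pair of nonempty partitions, except that it has one fewer when $\alpha=\beta$ has a single part, and two more when $\alpha=\beta=(1,1,1)$.
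\end{thm}
\begin{proof}
The Koszul complex $M\ot K^\bullet\ot M$ is the minimal projective resolution of $M$ in Hopf bimodules, graded by size. The bicomodule $K^j$ has the character of $\bigwedge^j(\bC^n\ot\bC^n)$, so the part of $\Res_n$ of size $j$ is $(-1)^j\operatorname{ch}K^j$.

{\bf Lower bounds.} For a resolution $P$, the complex $X(P)$ is a projective resolution of $M$. As $K^{n^2}\ne0$, the length is at least $n^2-2$. If $P$ is finite, taking Euler characteristics gives
\[
1-\sum_{k=1}^ne_k(x)e_k(y)+\sum_s(-1)^{|s|}e_{a_s}(x)e_{b_s}(y)=\Res_n .
\]
So the number of generators is $\|\Res_n\|-n-1$ plus twice the number of pairs of terms which cancel.

Suppose that nothing cancels. Then there are no generators of size $1$. Since $m_{(2,1)}=e_2e_1-3e_3$ and $m_{(1,1,1)}=e_3$, exactly one generator of size $3$ has neither source nor target equal to the word $3$. It has odd degree, and its source and target lie in $\{12,21\}$. By left--right symmetry we may assume that one of them is $12$.

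The size $2$ part of $H_0P$ has two simple modules, $\Hom(\bigwedge^2_q\bC_q^n,-)$ and $\Hom(S_q^2\bC_q^n,-)$. Let the slices $g\ot1$ of size $3$ act through the first, the slices $1\ot g$ through the second, and the generators of size $3$ by zero. This defines a representation of the size $3$ part of $P^0$, with dimensions $1,1,0,0$ on the words $111,21,12,3$. The relations coming from size $2$ hold by construction. Those of size $3$ hold because their source or target is sent to zero. So $21$ and $12$ are not isomorphic in $H_0P=\Rep^+$, which is false. Hence there are at least $\|\Res_n\|-n+1$ generators.

{\bf A presentation.} For $2\le w\le n$ take generators $f_w\colon(w-1,1)\to w$ and $g_w\colon w\to(w-1,1)$, with the relation $f_wg_w=1$. Impose the braid relation on $111$ for $q-(q+q^{-1})g_2f_2$. The Hecke algebra of $S_w$ then maps to $\End(1^w)$; let $\pi_w$ be its antisymmetrizing idempotent. Put $F_1=G_1=1$, $F_w=f_w(F_{w-1}\ot1)$ and $G_w=(G_{w-1}\ot1)g_w$. Impose
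\[
g_wf_w=(F_{w-1}\ot1)\,\pi_w\,(G_{w-1}\ot1)\qquad(3\le w\le n+1),
\]
where the left side means $0$ for $w=n+1$. These relations hold for the projections and inclusions in $\Rep^+$.

By induction they give $F_wG_w=1$, $G_wF_w=\pi_w$ and $\pi_{n+1}=0$. So every word is a retract of some $1^w$, and $\End(1^w)$ is a quotient of the Hecke algebra modulo the ideal generated by $\pi_{n+1}$. By quantum Schur--Weyl duality \cite{Ji}, this last algebra is the endomorphism algebra of $1^w$ in $\Rep^+$. So we have a presentation $P^1$. By \eqref{eq:coeffs}, the summands of $X(P^1)$ other than the braid relation account for terms of $\Res_n$, with the correct signs. They use up all the terms of size at most $2$.

{\bf The higher generators.} A projective resolution is the sum of the minimal one and a contractible complex. So $X(P^1)$ is the sum of $M\ot K^{\le3}\ot M$, a contractible complex, and a module $M\ot N\ot M$ in degree $3$ with zero differential. Given an exact sequence of bicomodules $\cdots\to Y_5\to Y_4\to N\to0$, we can extend $X(P^1)$ to a resolution by setting $X_j=M\ot(K^j\oplus Y_j)\ot M$ for $j\ge4$. By Proposition \ref{prop:realize}, it suffices to arrange that the $K^j\oplus Y_j$ are the required sums of bicomodules $E(\alpha,\beta)$. We do this one size $w$ at a time, using that bicomodules are determined by their characters. The part $N_w$ of $N$ of size $w$ vanishes unless $3\le w\le n+1$.

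For $w=3$, let $U^+$ and $U^-$ be the sums of the $E(\alpha,\beta)$ over the unused positive and negative terms of size $3$. Characters give $U^+\oplus E(111,111)\cong N_3\oplus U^-$. Take this bicomodule for $Y_4$, and $U^-$ for $Y_5$.

For $4\le w\le n+1$, put $v=e_{w-1}e_1-e_w$. The character of $N_w$ is $v(x)v(y)+e_w(x)e_w(y)$, so $N_w$ is a summand of $E((w-1,1),(w-1,1))$. Put
\[
Y_j=E\bigl((w-1,1),(w-j+2,1^{j-2})\bigr)\qquad(4\le j\le w-1).
\]
By \eqref{eq:coeffs} these are unused terms of sign $(-1)^j$. The first contains $N_w$ as a summand, and each contains the one before. So there is an exact sequence
\[
0\to N'\to Y_{w-1}\to\dots\to Y_4\to N_w\to0,
\]
where $N'=N_w$ if $w=4$. For $w>n+1$ we take $N'$ and these $Y_j$ to be zero.

Now for any $w\ge4$, let $U^+$ and $U^-$ be the sums over the terms of size $w$ still unused, of signs $(-1)^w$ and $(-1)^{w+1}$ respectively. Comparing with $(-1)^w\operatorname{ch}K^w$ gives $U^+\cong K^w\oplus N'\oplus U^-$. Take $Y_w=N'\oplus U^-$ and $Y_{w+1}=U^-$.

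Every term of $\Res_n$ has now been used once, and $E(111,111)$ has been added twice. This gives the stated generators. The resultant has a single term of size $n^2$ and none of larger size, and for $n=2$ it has a single term of size $3$. So $X_j=0$ for $j>n^2$, and the length is $n^2-2$.
\end{proof}

\begin{example}
For $n=2$, writing $e_k'$ for $e_k(y)$,
\[
\Res_2=1-e_1e_1'+\bigl(e_1^2e_2'+e_2(e_1')^2-2e_2e_2'\bigr)-e_2e_1e_2'e_1'+e_2^2(e_2')^2 .
\]
The resolution has seven generators. In degree $0$ there are the two trivalent vertices. In degree $1$ there are the bigon relation, a square relation $21\to21$ and the braid relation. In degree $2$ there are two syzygies, $111\to111$ and $22\to22$.
\end{example}

\end{document}
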